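# A completion theorem for equiangular lines, and new upper bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a\ge 3$ be odd and $d=a^2-2$. We prove that any set of at least $(d^2-3)/2$ equiangular lines in $\mathbb R^d$ with angle $\arccos(1/a)$ extends to a set attaining Gerzon's bound $d(d+1)/2$. For $a\geq7$, a similar statement holds in all dimensions up to $a^3/2$. This improves the best known upper bound on the number of equiangular lines in 122 of the dimensions treated by King and Tang, and in a set of dimensions of positive lower density.

## 1. Known and new results

Let $s(r)$ be the maximum number of equiangular lines in $\mathbb R^r$. Let $s_{1/a}(r)$ be the maximum when the common angle is $\arccos(1/a)$, which we call "angle $1/a$". For odd $a\ge3$ put

$$d=a^2-2,\qquad N_a=\frac{d(d+1)}2,\qquad R_a(r)=\frac{r((a+2)^2-1)}{(a+2)^2-r}.$$

### Known results

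We use three classical facts from [LS].

* Gerzon's bound: $s(r)\le r(r+1)/2$.
* Neumann's theorem: a set of more than $2r$ equiangular lines in $\mathbb R^r$ has angle $1/c$ with $c$ an odd integer.
* The relative bound: $s_{1/c}(r)\le r(c^2-1)/(c^2-r)$ for $r<c^2$.

Given $r\ge47$, let $a$ be the odd integer with $a^2-2\le r\le (a+2)^2-3$. Let

$$\mathcal E=\{76,77,78,117,118,166,222,286,358\}.$$

For $47\le r\le400$, the main theorem of King and Tang [KT] gives $s(r)\le N_a$ if $r\notin\mathcal E$, and $s(r)\le R_a(r)$ if $r\in\mathcal E$.

Glazyrin and Yu [GY] proved $s(r)\le N_a$ for all $r\ge359$. They also showed that, for $r\le3a^2-16$, a set of exactly $N_a$ lines with angle $1/a$ spans only $d$ dimensions. Balla [Ba] (see also [GL, §1]) proved that

$$s_{1/c}(r)\le\max\{N_c,2r\}\qquad\text{for all odd }c\ge3\text{ and all }r.\tag{1}$$

A set of $N_a$ equiangular lines in $\mathbb R^d$ is equivalent to a tight spherical 5-design. Call $a$ **excluded** if no such set exists.

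* The value $a=7$ is excluded, by Makhnev [Ma] and by Bannai, Munemasa and Venkov [BMV].
* Extending [BMV], Nebe and Venkov [NV, Theorem 4.6] excluded $a=2m+1$ whenever $m$ is even, $8\nmid m$, $m\equiv0,1\pmod 3$, and $m(m+1)$ is not divisible by the square of an odd prime. This covers $a=9,13,21$.
* Xu [Xu] recently excluded further values, including $a=33$ and $a=81$.

Together these results give $s(r)\le N_a-1$ when $a$ is excluded and $r\notin\mathcal E$. To my knowledge this is the best previous bound in those dimensions.

### New results

**Theorem 1 (completion).** Let $a$ be odd and let $X$ be a set of equiangular lines in $\mathbb R^r$ with angle $1/a$. Assume one of the following:

* (i) $a\ge3$, $r=d$, and $|X|\ge N_a-\frac{a^2+1}2=\frac{d^2-3}2$;
* (ii) $a\ge7$, $d\le r\le a^3/2$, and $|X|\ge N_a-\frac{a^2-1}4$.

Then $X$ is contained in a set of $N_a$ equiangular lines spanning a $d$-dimensional subspace.

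**Theorem 2 (upper bounds).** Let $a\ge7$ be excluded. Then

$$s(a^2-2)\le N_a-\frac{a^2+3}2.$$

Moreover, for $a^2-2\le r\le(a+2)^2-3$ with $r\notin\mathcal E$,

$$s(r)\le N_a-\frac{a^2+3}4.$$

The saving below $N_a$ thus grows linearly with the dimension, where previously it was 1. The first cases, all unconditional, are:

| $r$ | [KT], [GY] | previous best | Theorem 2 |
|---|---|---|---|
| 47 | 1128 | 1127 | **1102** |
| 48–75 | 1128 | 1127 | **1115** |
| 79 | 3160 | 3159 | **3118** |
| 80–116 | 3160 | 3159 | **3139** |
| 167 | 14028 | 14027 | **13942** |
| 168–221 | 14028 | 14027 | **13985** |
| 439 | 96580 | 96579 | **96358** |
| 440–526 | 96580 | 96579 | **96469** |

Among the integers $m\equiv10\pmod{12}$, the proportion failing the Nebe–Venkov condition is at most $\sum_{p\ge5}2/p^2<1/2$. Hence Theorem 2 applies to a set of dimensions of positive lower density.

We exclude no new value of $a$, and we do not improve the bounds for $r\le46$ or $r\in\mathcal E$. For undecided $a$, such as $11,15,17,19$, our proof gives a dichotomy for $r\notin\mathcal E$: either $s(r)=N_a$, or the bounds of Theorem 2 hold.

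### Method and credit

Theorem 1 is analogous to Bruck's completion theorem for nets [Br]. We write down the tensor that would be the fourth moment of the missing lines. In dimension $d$ it is a positive semidefinite moment matrix of low rank, an object of the kind studied by Blekherman [Bl].

Lemma 3 finds a rank-one matrix in its range, and this matrix yields a new line. The use of zero divisors there is related to the use of product vectors in kernels in [HLVC]. Section 5 shows that a nearly extremal set cannot span more than $d$ dimensions. It starts from Balla's matrix projection inequality [Ba], which is rederived as (5) below.

## 2. Basic identities

Put $\lambda=(a^2-1)/2$, so that $N_a=\lambda d$. Represent the lines by a set $X\subset\mathbb R^r$ with $(x,x)=a$ and $(x,y)=\pm1$ for $x\ne y$. Write

$$N=|X|=N_a-k,\quad j=r-d,\quad h=\lambda a,\quad b=2\lambda+k,\quad D=N+2\lambda=ah-k.$$

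Define

$$F=\sum_{x\in X}xx^{\mathsf T},\qquad M=hI-F.$$

For $x\in X$ we have $(x,Fx)=D$ and $(x,Mx)=k$. Hence

$$\operatorname{tr}F=aN,\qquad \operatorname{tr}F^2=ND,\qquad \operatorname{tr}(FM)=kN.\tag{2}$$

Let $\mathcal S$ be the space of real symmetric $r\times r$ matrices, with inner product $\langle A,B\rangle=\operatorname{tr}AB$ and norm $\|\cdot\|$. For vectors $u,v$ write $uv=\frac12(uv^{\mathsf T}+vu^{\mathsf T})\in\mathcal S$. For an operator $L$ on $\mathcal S$ write $L[A]=\langle LA,A\rangle$. For any orthonormal basis $(e_i)$ of $\mathbb R^r$ we have $\operatorname{tr}L=\sum_{i,l}L[e_ie_l]$.

Define a self-adjoint operator on $\mathcal S$ by

$$TA=2\lambda A+\lambda(\operatorname{tr}A)I-\sum_x(x,Ax)\,xx^{\mathsf T}.$$

The expression

$$\langle T(uv),wz\rangle=\lambda\big[(u,v)(w,z)+(u,w)(v,z)+(u,z)(v,w)\big]-\sum_x(x,u)(x,v)(x,w)(x,z)$$

is symmetric in all four vectors. Direct substitution gives

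$$T(xx^{\mathsf T})=M\quad(x\in X),\qquad TI=aM+\lambda jI.\tag{3}$$

Applying $T$ to the definition of $TA$ and using (3), we get

$$T^2A=2\lambda\,TA+\langle M,A\rangle M+\lambda^2j(\operatorname{tr}A)I.\tag{4}$$

The matrices $xx^{\mathsf T}$ have Gram matrix $2\lambda I+J$, where $J$ is the all-ones matrix. Its inverse is $(I-J/D)/(2\lambda)$. Let $\Pi$ be the orthogonal projection onto their span, and put $P=2\lambda(1-\Pi)$. Then

$$PA=2\lambda A-\sum_x(x,Ax)\,xx^{\mathsf T}+\frac{\langle F,A\rangle}D F.$$

In particular, $PA=TA$ whenever $\operatorname{tr}A=\langle F,A\rangle=0$. For $x\in X$ and any vector $v$, the formula for $P$ gives

$$0\le P[xv]=(v,Mv)-\lambda(x,v)^2+\frac{(Fx,v)^2}D.\tag{5}$$

## 3. An algebraic lemma

**Lemma 3.** Let $U$ be a real vector space of dimension $n$, and let $R$ be a Euclidean space of dimension $k$. Let $(u,v)\mapsto uv$ be a symmetric bilinear map $U\times U\to R$ such that:

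* the products span $R$;
* $uU=0$ implies $u=0$;
* $\langle uv,wz\rangle$ is symmetric in all four arguments.

If $2k<3n$, then for some $c\in R\otimes\mathbb C$ the complex bilinear form $\beta_c(v,w)=\langle c,vw\rangle$ has rank one.

**Proof.** For $S\subseteq U$ put $S^\circ=\{u:uS=0\}$, and call subspaces of this form *closed*. The subspaces $0$ and $U$ are closed. Intersections of closed subspaces are closed, and $S^{\circ\circ}=S$ for closed $S$.

Choose a maximal chain of closed subspaces

$$0=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_\ell=U.$$

The spaces $V_i=U_i^\circ$ decrease strictly from $U$ to $0$. Write $U_iU$ for the span of the corresponding products, and let $R_i$ be the orthogonal complement of $U_{i-1}U$ in $U_iU$. Put

$$m_i=\dim U_i/U_{i-1},\qquad n_i=\dim V_{i-1}/V_i,\qquad k_i=\dim R_i.$$

Then $\sum(m_i+n_i)=2n$ and $\sum k_i=k$.

If $q\in V_{i-1}$, four-fold symmetry gives $qU\perp U_{i-1}U$. The product therefore induces a bilinear map

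$$U_i/U_{i-1}\times V_{i-1}/V_i\longrightarrow R_i.\tag{6}$$

This map has no zero divisors. Indeed, let $q\in V_{i-1}\setminus V_i$. The closed subspace $U_i\cap\{q\}^\circ$ contains $U_{i-1}$ and differs from $U_i$, so by maximality it equals $U_{i-1}$.

The complexification of (6) has no zero divisors either. For real $p_1,p_2,q_1,q_2$, four-fold symmetry gives

$$|p_1q_1-p_2q_2|^2+|p_1q_2+p_2q_1|^2=\sum_{s,t}|p_sq_t|^2.$$

So $(p_1+\mathrm ip_2)(q_1+\mathrm iq_2)=0$ forces all four real products to vanish.

We now apply Hopf's classical argument. The projectivized kernel of the induced linear map $\mathbb C^{m_i}\otimes\mathbb C^{n_i}\to\mathbb C^{k_i}$ misses the Segre variety, which has dimension $m_i+n_i-2$. By the projective dimension theorem,

$$k_i\ge m_i+n_i-1.$$

Since $4k<6n$, some index $i$ satisfies $4k_i<3(m_i+n_i)\le3(k_i+1)$. For this index, either $k_i=1$, or $k_i=2$ and $\{m_i,n_i\}=\{1,2\}$.

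Let $\pi$ be the orthogonal projection onto $R_i$. For $p\in U_i$ and $q\in V_{i-1}$ we have $pv\in U_{i-1}U\oplus R_i$ and $qw\perp U_{i-1}U$. Thus

$$\beta_{pq}(v,w)=\langle pv,qw\rangle=\langle\pi(pv),\pi(qw)\rangle.\tag{7}$$

The map $c\mapsto\beta_c$ is injective because the products span $R$. If $k_i=1$, then (7) shows that any nonzero product $pq$ gives a form of rank one.

If $k_i=2$, fix a nonzero factor on the one-dimensional side of (6) and vary the other factor. This gives a two-dimensional space of symmetric forms. By (7), their kernels contain a common subspace of codimension at most two. So they form a pencil of binary quadratic forms. Over $\mathbb C$ such a pencil has a nonzero singular member, and that member has rank one. ∎

## 4. Proof of Theorem 1(i)

Here $j=0$, and $k\ge0$ by Gerzon's bound. By induction it suffices to add one line when $1\le k\le(a^2+1)/2$. Since $k<d$, we have $N>\binom d2$, so $X$ spans $\mathbb R^d$ by Gerzon's bound.

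We have $\operatorname{tr}M=ak>0$ and $TI=aM$. Applying (4) first to $I$ and then to $M$ gives

$$TM=bM,\qquad\|M\|^2=kb.$$

By (4), the eigenvalues of $T$ on $M^\perp$ lie in $\{0,2\lambda\}$. Hence $T\succeq0$. By four-fold symmetry,

$$\operatorname{tr}T=\langle TI,I\rangle=a^2k=b+2\lambda(k-1).$$

Therefore $T$ has rank $k$.

Give $R=\mathcal S/\ker T$ the inner product $\langle TA,B\rangle$. For every vector $u$,

$$\sum_iT[ue_i]=\langle TI,uu^{\mathsf T}\rangle=a(u,Mu).$$

It follows that $M\succeq0$, and that $uv=0$ in $R$ for all $v$ exactly when $Mu=0$. So the product $uv$ descends to $U=\mathbb R^d/\ker M$ and satisfies the three conditions of Lemma 3. Moreover,

$$\dim U=\operatorname{rank}M\ge\frac{(\operatorname{tr}M)^2}{\|M\|^2}=\frac{a^2k}{a^2+k-1}>\frac{2k}3.$$

Lemma 3 gives a complex symmetric matrix $A$ and a nonzero $y\in\mathbb C^d$ with $TA=yy^{\mathsf T}$. Extend all inner products bilinearly. By (3),

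$$(x,y)^2=\langle A,M\rangle\quad(x\in X),\qquad (y,y)=a\langle A,M\rangle.$$

Since $X$ spans, $\langle A,M\rangle\ne0$, and we may rescale so that it equals $1$. Then $(x,y)=\pm1$ for all $x\in X$, which forces $y$ to be real. Also $(y,y)=a$. Thus $y$ spans a new line making angle $1/a$ with every line of $X$. ∎

## 5. Proof of Theorem 1(ii)

**Proposition 4.** If $a\ge7$, $k=\lambda/2$ and $d<r\le a^3/2$, then $X$ spans at most $d$ dimensions.

This implies Theorem 1(ii). Given $X$ as in that theorem, choose $X_0\subset X$ of size $N_a-\lambda/2-1>\binom d2$. By Gerzon's bound, $X_0$ spans at least $d$ dimensions. Applying Proposition 4 to $X_0\cup\{x\}$ for each remaining $x$ shows that $X$ spans exactly $d$ dimensions. Part (i) now applies.

**Proof of Proposition 4.** Here

$$\lambda\ge24,\qquad N=\lambda(a^2-\tfrac52),\qquad D=\lambda(a^2-\tfrac12),\qquad b=\tfrac52\lambda.$$

Let $e_1,\dots,e_r$ be an orthonormal eigenbasis of $F$, with eigenvalues $f_1\ge\dots\ge f_r\ge0$. Put $\mu_i=h-f_i$ and $x_i=(x,e_i)$. Let $V_0=\operatorname{span}(e_1,\dots,e_d)$, and write $x=x'+x''$ with $x'\in V_0$ and $x''\perp V_0$. Define

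$$\mu=\mu_d,\qquad \phi=\sum_{l>d}f_l=\sum_x|x''|^2,\qquad E_i=\sum_xx_i^2|x''|^2.$$

From (2),

$$\sum_{i\le d}\mu_i=ak+\phi,\qquad \sum_{i\le d}\mu_i^2=kb+2h\phi-\sum_{l>d}f_l^2.\tag{8}$$

In particular $\mu>0$. We must show that $\phi=0$. Suppose $\phi>0$. We will derive incompatible lower and upper bounds on $\mu_1/\phi$.

### Step 1. We have $\mu_2\ge0$ and $\mu_1>-\eta$, where $\eta=1/(3a)$

By (5), $M$ is positive semidefinite on the hyperplane $(Fx)^\perp$. So $\mu_2\ge0$.

Summing (5) over $x$ with $v=e_1$ gives $g(f_1)\ge0$, where

$$g(f)=f^3-D(N+\lambda)f+DNh.$$

Using $h^2-D\lambda=\lambda k$, we find

$$3a\,g(h+\eta)=(6\lambda^2+3\lambda+1)\Big(\frac{\lambda^2}2+\frac{2\lambda}3+\eta^2\Big)-DN\le(6.2\cdot0.53-3.9)\lambda^4<0.$$

Also $g(2N/3)<DN(h-10N/27)<0$. Since $g$ is convex on $[0,\infty)$, either $f_1<h+\eta$, as claimed, or $f_1>2N/3$.

Suppose the latter holds. By (2), $f_1\le D\le aN/2$. By (2) and $g(f_1)\ge0$,

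$$\sum_{i\ge2}f_i=aN-f_1,\qquad \sum_{i\ge2}f_i^2=ND-f_1^2\le\frac{D\lambda(aN-f_1)}{f_1}.$$

Cauchy–Schwarz and the inequality $N^2/D\ge N-2\lambda$ now give

$$r-1\ge\frac{f_1(aN-f_1)}{D\lambda}\ge\frac23\Big(a-\frac23\Big)\Big(a^2-\frac92\Big)>\frac{a^3}2,$$

a contradiction.

### Step 2. Preliminary bounds

Put $\kappa=0.514$. From $(x,Mx)=k$ and Step 1,

$$\sum_{i\ge2}\mu_ix_i^2\le k+\tfrac13\le\kappa\lambda.\tag{9}$$

Step 1 also gives $\sum_{i\le d}\mu_i^2\le\mu(ak+\phi+\eta)+\eta^2$. Comparing with (8), and using $\eta^2\le kb$, we obtain

$$(2h-f_{d+1}-\mu)\,\phi\le\kappa h\mu.\tag{10}$$

Since $f_{d+1}+\mu\le f_d+\mu=h$, it follows that $f_{d+1}\le\phi\le\kappa\mu\le\kappa\mu_{d+1}$. Together with (9), this yields

$$\mu_{d+1}\ge\frac h{1+\kappa},\qquad f_1|x''|^2\le0.78\lambda,\qquad E_d\le\frac{\kappa\lambda\phi}\mu.\tag{11}$$

For the middle inequality we used $\kappa(1+\kappa)(1+\eta/h)<0.78$.

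### Step 3. On matrices supported on $V_0$, the operator $P$ is nearly of rank $k$

Let $\mathcal S_0\subset\mathcal S$ consist of the matrices supported on $V_0$. Its dimension is $N+k$. Let $Q$ be the orthogonal projection onto $\mathcal S_0$. For every $A\in\mathcal S$,

$$\|(1-Q)A\|^2\le2\sum_{l>d}|Ae_l|^2.\tag{12}$$

If $A=\sum c_xxx^{\mathsf T}$, then $\|A\|^2\ge2\lambda\sum c_x^2$. By (11) and (12),

$$\|(1-Q)A\|^2\le2f_1\sum_xc_x^2|x''|^2\le0.78\|A\|^2.$$

So the $N$ eigenvalues of $\Pi(1-Q)\Pi$ on the range of $\Pi$ lie in $[0,0.78]$. Since $2\lambda\,\Pi[A]\le\sum_x(x,Ax)^2$ for all $A$, their sum is at most

$$\frac1{2\lambda}\sum_x\|(1-Q)xx^{\mathsf T}\|^2\le\frac{a\phi}\lambda.$$

The operators $Q\Pi Q$ and $\Pi Q\Pi$ have the same nonzero eigenvalues. Therefore, on $\mathcal S_0$,

$$QPQ=2\lambda\Pi_W+P_+,\qquad 0\preceq P_+\preceq0.78\cdot2\lambda,\qquad \operatorname{tr}P_+\le2a\phi.\tag{13}$$

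Here $\Pi_W$ is the projection onto a $k$-dimensional subspace $W\subset\mathcal S_0$, and $P_+W=0$. Since $P^2=2\lambda P$, every $A\in\mathcal S_0$ satisfies

$$\|(1-Q)PA\|^2=(2\lambda P_+-P_+^2)[A]\ge0.44\lambda\,P_+[A].\tag{14}$$

### Step 4. The matrices $B_i$

For $i\le d$, let $B_i=QT(e_ie_i^{\mathsf T})$. The diagonal entries of $T(e_ie_i^{\mathsf T})$ are

$$t_{il}=\lambda(1+2\delta_{il})-\sum_xx_i^2x_l^2.$$

For $l\ne i$ we have $t_{il}=P[e_ie_l]\ge0$. Using $(x,x)=a$, $(x,Mx)=k$ and (8), we get

$$\sum_{l\le d}t_{il}=a\mu_i+E_i,\qquad \sum_{l\le d}\mu_lt_{il}\ge\lambda\phi+b\mu_i+\mu_{d+1}E_i.\tag{15}$$

By (4), $\|T(e_ie_i^{\mathsf T})\|^2=2\lambda t_{ii}+\mu_i^2+\lambda^2j$. Also $\sum_{l>d}t_{il}^2\ge\lambda^2j-2\lambda E_i$. Subtracting gives

$$\|B_i\|^2\le2\lambda(t_{ii}+E_i)+\mu_i^2.\tag{16}$$

### Step 5. We have $\mu<1.2\lambda$

Let $B'$ be the leading $(d-1)\times(d-1)$ block of $B_d$. By four-fold symmetry, its entries are

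$$\langle T(e_de_i),e_de_l\rangle=\langle P(e_de_i),e_de_l\rangle\qquad(i,l<d).$$

So (13) splits $B'$ as $B^W+B^+$, where both terms are positive semidefinite and $\operatorname{rank}B^W\le k$. In particular, $\operatorname{tr}B^W\le\sqrt k\,\|B^W\|\le\sqrt k\,\|B'\|$.

By (12),

$$\sum_{i<d}\|(1-Q)P(e_de_i)\|^2\le2\sum_{l>d}\sum_{i<d}\Big|\sum_xx_dx_ix_l\,x\Big|^2\le2\sum_{l>d}\Big\|\sum_xx_dx_l\,xx^{\mathsf T}\Big\|^2=4\lambda E_d.$$

The last equality uses the Gram matrix $2\lambda I+J$ and the relation $\sum_xx_dx_l=0$. By (14), $\operatorname{tr}B^+\le9.1E_d$.

The first identity in (15) now gives

$$a\mu\le\lambda+8.1E_d+(t_{dd}-\lambda)+\sqrt k\,\|B'\|.$$

By (16),

$$(t_{dd}-\lambda)^2+\|B'\|^2\le\lambda^2+2\lambda E_d+\mu^2.$$

Put $z=\mu/\lambda$ and $\varepsilon=E_d/\lambda$. Apply Cauchy–Schwarz, together with $a\ge7$ and $\sqrt{k+1}\le0.52a$. This yields

$$z\le\frac{1+8.1\varepsilon}7+0.52\sqrt{1+2\varepsilon+z^2}.\tag{17}$$

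The right side has derivative less than 1 in $z$. So if (17) fails at some value of $z$, it fails at all larger values.

By (11), $\varepsilon\le\kappa^2<0.27$. At $z=1.5$ the right side of (17) is then below $1.48$, so $z<1.5$.

It follows that $f_{d+1}+\mu\le(1+\kappa)\mu<h/3$. Now (10) gives $\phi\le0.6\kappa\mu$, and (11) gives $\varepsilon<0.16$. At $z=1.2$ the right side of (17) is then below $1.195$. Hence $z<1.2$.

### Step 6. A lower bound on $\mu_1$

Put $\tau=1.2\lambda$. By Step 5, the nonnegativity of $t_{1l}$ for $l\ne1$, and (16),

$$\sum_{l\le d}(\tau-\mu_l)t_{1l}\ge(\tau-\mu_1)t_{11}\ge-(\tau-\mu_1)\Big(E_1+\frac{\mu_1^2}{2\lambda}\Big).$$

Bounding the left side from above by (15) and rearranging gives

$$\lambda\phi+(\mu_{d+1}-2\tau+\mu_1)E_1\le\mu_1\Big[a\tau-b+\frac{(\tau-\mu_1)\mu_1}{2\lambda}\Big].$$

The coefficient of $E_1$ is positive, because $\mu_{d+1}>4\lambda$ by (11). Since $-\eta<\mu_1<\tau$, the bracket is positive, and it is at most

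$$a\tau-b+\frac{\tau^2}{8\lambda}=(1.2a-2.32)\lambda.$$

Therefore

$$\mu_1\ge\frac{\phi}{1.2a-2.32}>0.\tag{18}$$

### Step 7. An upper bound on $\mu_1$

Fix $x\in X$. The vectors $v\in V_0$ with $(x,v)=0$ and $x'v\perp W$ form a subspace of dimension at least $d-k-1$. This subspace contains a unit vector $v_x$ with

$$P[x'v_x]=P_+[x'v_x]\le\frac1{d-k-1}\sum_{i\le d}P_+[x'e_i].$$

Sum over $x$. By (18), every $f_l$ is at most $h$, so (13) gives

$$\sum_xP[x'v_x]\le\frac{\sum_{i,l\le d}f_lP_+[e_le_i]}{d-k-1}\le\frac{2ah\phi}{d-k-1}=\frac{8a^2}{3a^2-11}\lambda\phi\le1.7^2\lambda\phi.$$

Also $P[x''v_x]\le2\lambda\|x''v_x\|^2=\lambda|x''|^2$, so $\sum_xP[x''v_x]\le\lambda\phi$.

Finally, (5) gives $P[xv_x]\ge\mu_1$. The triangle inequality for the seminorm $(\sum_xP[\,\cdot\,])^{1/2}$ therefore yields $N\mu_1\le2.7^2\lambda\phi$, that is,

$$\mu_1\le\frac{7.29\,\phi}{a^2-2.5}.\tag{19}$$

Together, (18) and (19) imply $a^2-2.5\le7.29(1.2a-2.32)$. At $a=7$ the left side is $46.5$ and the right side is below $44.4$. For $a\geq7$ the left side also grows faster. This contradiction proves $\phi=0$. ∎

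## 6. Proof of Theorem 2

Let $a\ge7$ be excluded, let $d\le r\le(a+2)^2-3$ with $r\notin\mathcal E$, and put $C_a=N_a-(a^2+3)/4$. Note that $r\le a^3/2$.

Since $2r\le\binom d2<N_a-(a^2+3)/2$, Neumann's theorem lets us assume that the angle is $1/c$ with $c\geq3$ odd.

**Case $c<a$.** By (1), the number of lines is at most $\max\{N_{a-2},2r\}\le\binom d2$.

**Case $c=a$.** Since $a$ is excluded, the conclusion of Theorem 1 is impossible. Part (ii) shows that there are at most $C_a$ lines. If $r=d$, part (i) shows that there are at most $N_a-(a^2+3)/2$.

**Case $c>a$.** The relative bound decreases in $c$, so there are at most $R_a(r)$ lines. For $r=d$ we have

$$R_a(d)=\frac{d(a+1)(a+3)}{4a+6}\le\binom d2.$$

In general $R_a(r)$ increases with $r$, so it suffices to check the largest admissible $r\notin\mathcal E$.

| $a$ | 7 | 9 | 11 | 13 | 15 | 17 | 19 |
|---|---|---|---|---|---|---|---|
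| $r$ | 75 | 116 | 165 | 221 | 285 | 357 | 438 |
| $R_a(r)$ | 1000 | 2784 | 6930 | 12376 | 20520 | 32130 | 64240 |
| $C_a$ | 1115 | 3139 | 7109 | 13985 | 24919 | 41255 | 64529 |

For $a\ge21$ we have $R_a(r)\le(a+2)^4/3<0.48a^4<C_a$. This completes the proof. ∎
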